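\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wid}{wd}

\begin{document}
\title[\textbf{Sequences of fixed point indices}]{\textbf{The sequences of fixed point indices of iterated holomorphic mappings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic germ at the origin of $\C^n$ such that the origin is an isolated fixed point of every iterate. The fixed point indices of the iterates are encoded by the numbers $N_m(f)$ of periodic orbits of period $m$ hidden at the origin. G.~Y.~Zhang proved that $N_m(f)>0$ exactly when $m$ is a period of the linear part of $f$. We determine the structure of the set of all sequences $(N_m(f))$ that occur with a given linear part, in every dimension and for every linear part.

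This set is described by finitely many linear inequalities and congruences, and an algorithm finds them. It contains every sequence that obeys the classical restrictions and whose remaining terms exceed an explicit bound. On the other hand, deciding which terms can equal one includes the problem of representing matroids over $\C$. The finiteness statement follows from a general theorem on the intersection numbers of a variable holomorphic germ with finitely many fixed varieties.
\end{abstract}

\subjclass[2020]{32H50, 37C25, 14C17}
\maketitle

\section{\textbf{Introduction}}

\subsection{\textbf{Periodic orbits hidden at a fixed point}}

Let $\cO$ be the ring of holomorphic function germs at $0\in\C^n$ and let $\fm$ be its maximal ideal. The \emph{zero order} of a germ $g:(\C^n,0)\to(\C^n,0)$ is the codimension in $\cO$ of the ideal generated by its components.

Call a holomorphic germ $f:(\C^n,0)\to(\C^n,0)$ \emph{admissible} if the origin is an isolated fixed point of every iterate $f^k$. The fixed point index $\mu_{f^k}(0)$ is the zero order of $f^k-id$, and the equations
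\begin{equation}\label{mob}
\mu_{f^k}(0)=\sum_{m|k}mN_m(f),\qquad k=1,2,\dots,
\end{equation}
define numbers $N_m(f)$. These are integers by Dold's theorem \cite{Do}, and $mN_m(f)$ is the local Dold index $P_m(f,0)$. A generic small holomorphic perturbation of $f$ has exactly $N_m(f)$ periodic orbits of period $m$ near the origin. One says that these orbits are \emph{hidden} at the fixed point.

Let $\Lambda=Df(0)$, and let $\fM$ be the set of periods of the periodic points of $\Lambda$. This finite set consists of $1$ and the least common multiples of orders of eigenvalues that are roots of unity. The classical restrictions are
\begin{equation}\label{zhang}
N_m(f)\ge0,\qquad N_m(f)>0\iff m\in\fM,
\end{equation}
together with the fact that $N_1(f)=1$ exactly when $1$ is not an eigenvalue. The vanishing outside $\fM$ goes back to Shub and Sullivan \cite{SS} and to Chow, Mallet-Paret and Yorke \cite{CMY}. The positivity on $\fM$ is the theorem of Zhang \cite{Z1}.

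\subsection{\textbf{The realization problem}}

By (\ref{mob}) and (\ref{zhang}), the possible sequences of indices are recorded in the set
\[
\cR(\Lambda)=\{(N_m(f))_{m\in\fM};\ f\text{ is admissible and }Df(0)=\Lambda\}.
\]

\begin{problem}\label{prob}
Describe $\cR(\Lambda)$ for an arbitrary matrix $\Lambda$.
\end{problem}

For continuous mappings, Dold's congruences are the only restrictions on the indices \cite{BB}. For smooth mappings in dimension at least three, the restrictions found in \cite{CMY} are the only ones \cite{GJN}. The holomorphic problem is elementary when $n=1$, but further restrictions appear when $n\ge2$. Zhang \cite{Z2} found linear parts that force $N_m(f)\ge2$. Gorbovickis \cite{Go} showed, within a large class of diagonal matrices, that the classical restrictions can be complete only if $n\le2$. His method of computing $N_m(f)$ was extended to Jordan matrices by Qiao, Qu and Zhang \cite{QQZ}, and later work of Qiao and Qu characterizes the matrices that impose no further restriction. To our knowledge, no description of $\cR(\Lambda)$ for general $\Lambda$ has been given, nor has it been shown that a finite one exists.

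\subsection{\textbf{The main results}}

A subset of $\Z_{\ge0}^r$ is \emph{semilinear} if it is a finite union of sets
\begin{equation}\label{semi}
a+\Z_{\ge0}b_1+\dots+\Z_{\ge0}b_k,\qquad a,b_1,\dots,b_k\in\Z_{\ge0}^r.
\end{equation}
Equivalently, it is a finite union of sets, each defined by finitely many linear inequalities and congruences with integer coefficients \cite{GS}.

\begin{theorem}\label{main}
For every complex $n\times n$ matrix $\Lambda$, the set $\cR(\Lambda)$ is semilinear. There is an algorithm which, given the Jordan blocks of $\Lambda$ whose eigenvalues are roots of unity, writes $\cR(\Lambda)$ as a finite union of sets \textup{(\ref{semi})}.
\end{theorem}

Zero orders multiply under products and compositions, so one might have expected nonlinear restrictions. Theorem \ref{main} shows that none is needed. For large values the answer is completely explicit.

\begin{theorem}\label{large}
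Let $\Sigma$ be the sum of the elements of $\fM$. Let $(a_m)_{m\in\fM}$ be integers with $a_m\ge(5\Sigma)^{n+1}$, except that $a_1=1$ if $1$ is not an eigenvalue of $\Lambda$. Then there is an admissible polynomial mapping $f$ with $Df(0)=\Lambda$ and $N_m(f)=a_m$ for all $m\in\fM$.
\end{theorem}

Some exponential bound is necessary, since $N_1(f)\ge2^n$ when $\Lambda$ is the identity. The next theorem explains why the answer for small values takes the form of an algorithm.

\begin{theorem}\label{matroid}
Let $\mathsf M$ be a matroid without loops, of rank $r\ge1$ on $e$ elements. Let $\Lambda$ be a diagonal matrix of size $3r+e$ whose entries are roots of unity of distinct prime orders. There is an explicit list of conditions, each of the form $N_m=1$ or $N_m>1$, which is satisfied by some element of $\cR(\Lambda)$ if and only if $\mathsf M$ is representable over $\C$.
\end{theorem}

The solvability over $\C$ of any system of polynomial equations with integer coefficients reduces to the representability of matroids (see \cite{St}). So any solution of Problem \ref{prob} must be able to decide such systems. We make no claim about the running time of our algorithm.

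Theorem \ref{main} is deduced from a statement with no dynamics in it. Let $Y_1,\dots,Y_r\subset\C^q$ be distinct irreducible algebraic varieties of codimension $n\ge1$. For a holomorphic germ $\phi:(\C^n,0)\to\C^q$, let $\nu_i(\phi)$ be its local intersection number with $Y_i$, and put $\nu=(\nu_1,\dots,\nu_r)$. Call $\phi$ \emph{finite} if all the $\nu_i(\phi)$ are finite.

\begin{theorem}\label{general}
For every algebraic set $S\subset\C^q$, the set
\[
\mathcal V=\{\nu(\phi);\ \phi\text{ is finite and }\phi(0)\in S\}
\]
is semilinear. If $S$ and the $Y_i$ are given by equations over $\mathbb Q$, a presentation of $\mathcal V$ by sets \textup{(\ref{semi})} can be computed.
\end{theorem}

When $n=1$ this is a familiar property of orders of contact of arcs (compare \cite{DL}). It rests on the elimination theory of the valued field $\C((t))$, which does not apply to power series in several variables. For $n>1$ we show that every element of $\mathcal V$ is realized by a germ that is a polynomial of bounded degree in all variables but one. If $\phi$ is close to $Y_i$ only along a curve of bounded degree, then $\nu_i(\phi)$ is determined by a bounded thickening of that curve. If $\phi$ is close to $Y_i$ along a surface, we destroy this contact by a perturbation and recover exactly the lost multiplicity along one new arc.

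Section \ref{S2} collects known facts. Theorems \ref{large} and \ref{matroid} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} contains the perturbation argument, and Section \ref{S6} completes the proofs of Theorems \ref{general} and \ref{main}.

\section{\textbf{Some properties of fixed point indices and intersection numbers}}\label{S2}

Let $\Lambda_s$ be the semisimple part of $\Lambda$ and put $V_k=\ker(\Lambda_s^k-id)$. Fix a common multiple $M\ge2$ of the elements of $\fM$, and put $V=V_M$. On $V$ we have $\Lambda=T(id+L)$, where $T=\Lambda_s|_V$ and $L$ is nilpotent and commutes with $T$. Let $G$ be the finite group generated by $T$.

A germ $g:(V,0)\to(V,0)$ is \emph{equivariant} if it commutes with $T$. It then preserves each $V_k$. Let $\pi_k(g)$ be the zero order of $g|_{V_k}$, taken to be $1$ if $V_k=0$, and define $N_m(g)$ by $\pi_k(g)=\sum_{m|k}mN_m(g)$. The following reduction is a version of the normal form method of \cite{Z1,Go,QQZ}.

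\begin{lemma}\label{reduce}
$\cR(\Lambda)$ is the set of vectors $(N_m(g))_{m\in\fM}$, where $g$ ranges over the equivariant germs with $Dg(0)=L$ and an isolated zero at the origin.
\end{lemma}

\begin{proof}
Suppose first that $f$ has linear part $\Lambda$ and commutes with $\Lambda_s$. Then $f$ preserves each $V_k$, and $f|_V=T\circ U$, where $U=id+g$ with $g$ equivariant and $Dg(0)=L$. The components of $f^k-id$ along the $\Lambda$-invariant complement of $V_k$ vanish on $V_k$ and have invertible derivative in the complementary directions. Hence they generate the ideal of $V_k$.

On $V_k$ we have $f^k=U^k$. Since $g\circ U=(id+A(x))g$ for a matrix function $A$ with $A(0)=L$, induction gives
\[
U^k-id=\sum_{i=0}^{k-1}g\circ U^i=E(x)g,\qquad E(0)=\sum_{i=0}^{k-1}(id+L)^i.
\]
The matrix $E(0)$ is invertible, so $\mu_{f^k}(0)=\pi_k(g)$ for all $k$.

Every $g$ arises in this way: take the product of $T\circ(id+g)$ with the restriction of $\Lambda$ to the invariant complement of $V$. Conversely, by the Poincar\'e--Dulac theorem, an admissible $f$ agrees in suitable coordinates, up to any prescribed order, with a polynomial mapping that commutes with $\Lambda_s$. If this order exceeds $\mu_{f^k}(0)$ for all $k|M$, then by Nakayama's lemma the two mappings have the same indices for these $k$.
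\end{proof}

The case $V=0$ is trivial, so in proving Theorems \ref{main} and \ref{large} we may assume $V=\C^n$ with $n\ge1$. The set of periods of $T$ is again $\fM$.

We use the following facts from intersection theory (see \cite{Ch,Fu}). Let $Y\subset\C^q$ be an irreducible algebraic variety of codimension $n$, and let $\Psi$ be a holomorphic mapping from a manifold to $\C^q$. The components of $\Psi^{-1}(Y)$ have codimension at most $n$. If all have codimension $n$, they carry positive multiplicities and form a cycle $\Psi^*Y$. The multiplicity is one where $\Psi$ is transverse to $Y$. This pull-back is compatible with composition and satisfies the projection formula. If $\Psi:\C^n\to\C^q$ is polynomial of degree at most $\delta$, then by B\'ezout's inequality the isolated points of $\Psi^{-1}(Y)$ have total multiplicity at most $\delta^n\deg Y$.

For a germ $\phi:(\C^n,0)\to\C^q$, the local intersection number $\nu_Y(\phi)$ is the multiplicity of the origin in $\phi^*Y$. It is $0$ if $\phi(0)\notin Y$, and $\infty$ if the origin is a nonisolated point of $\phi^{-1}(Y)$. For a branch $\beta$ of a curve, $\ord_\beta$ denotes the order on its normalization.

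\begin{lemma}\label{curve}
Let $\Psi(x,s)=\phi(x)+sh(x)$ with $h(0)=0$. Assume that $\Psi^{-1}(Y)$ has dimension at most one at the origin of $\C^n\times\C$, and write the germ of $\Psi^*Y$ as a sum $\sum n_\beta\beta$ of branches. Then
\[
\nu_Y(\phi+\sigma h)=\sum_\beta n_\beta\ord_\beta(s-\sigma)\qquad\text{for all }\sigma\in\fm.
\]
The axis $x=0$ occurs in $\Psi^*Y$ with multiplicity $\nu_Y(\phi+\varepsilon h)$, where $\varepsilon\ne0$ is small.
\end{lemma}

\begin{proof}
Pull $\Psi^*Y$ back to the hypersurfaces $s=\sigma(x)$ and $s=\varepsilon$.
\end{proof}

Finally, regard $\C((t))$ as a valued field, with value group $\Z$ and residue field $\C$. We need the following form of the theorem of Ax, Kochen and Ershov \cite{AK,Er,Pa}, combined with \cite{GS}.

\begin{lemma}\label{AKE}
The first order theory of the valued field $\C((t))$ is decidable. A subset of $\Z_{\ge0}^r$ is definable in this structure, with parameters, if and only if it is semilinear.
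\end{lemma}

\section{\textbf{Mappings with prescribed large indices}}\label{S3}

Let $\fM'$ be the set of periods of the nonzero periodic points of $\Lambda$. Thus $\fM'=\fM$ if $1$ is an eigenvalue, and $\fM'=\fM\setminus\{1\}$ otherwise. For $m\in\fM'$ choose such a point $v_m$ of period $m$. Then $Lv_m=0$, and $v_m$ has period $m$ under $T$. Let $C_m$ be the union of the lines $\C T^iv_m$, and put $C=\bigcup C_m$. This is a union of at most $\Sigma$ lines, and different $C_m$ meet only at the origin. Put $\delta=5\Sigma$.

\begin{lemma}\label{gzero}
There is an equivariant polynomial mapping $g_0$ of degree at most $\delta$, with $Dg_0(0)=L$ and $g_0|_C=0$, such that:

\textup{(i)} $g_0$ has only finitely many zeros outside $C$;

\textup{(ii)} for each $m\in\fM'$, the image of $Dg_0(v_m)$ and the vector $v_m$ span $V$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the space of equivariant polynomial mappings of degree at most $\delta$ that vanish on $C$ and have zero derivative at the origin. Let $x\ne0$ have period $m$ and stabilizer $G_x$. Let $a$ be a $G_x$-equivariant affine mapping, which vanishes on $\C x$ if $x\in C$.

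There is a polynomial $\chi$ with $\chi(x)=1$ and $d\chi(x)=0$ that vanishes on the lines of $C$ not containing $x$, and vanishes to second order at the origin and at the other points of the orbit of $x$. Indeed, a product of at most $\Sigma+2m+1$ affine functions will do. The mapping
\[
\frac1{\#G_x}\sum_{\theta\in G}\theta^{-1}\circ(\chi a)\circ\theta
\]
has degree at most $3\Sigma+2\le\delta$, belongs to $\mathcal E$, and has the same $1$-jet at $x$ as $a$.

Taking $a$ constant, we see that evaluation at $x\notin C$ maps $\mathcal E$ onto $V_m$. The points of period $m$ form an open subset of $V_m$, so a dimension count gives (i) for a general $g_0\in L+\mathcal E$. Condition (ii) is Zariski open. To see that it can be satisfied, take $x=v_m$ and $a=P-L$, where $P$ is a $G_x$-equivariant projection with kernel $\C v_m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{large}}]
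Put $\Psi(x,s)=g_0(x)+sx$. By (ii) and equivariance, $\Psi$ is a submersion at a general point of each line of $C\times\{0\}$. If the line lies in $V_k$, the derivative there commutes with $T^k$, so the restriction $\Psi_k:V_k\times\C\to V_k$ is a submersion there too.

By (i), the zero set of $\Psi$ meets $\{s=0\}$ near the origin only in $C\times\{0\}$. A component through the origin of dimension at least two would therefore contain one of these lines, which is impossible. Thus the zero cycle of $\Psi_k$ at the origin is
\[
\sum_{m\in\fM',\,m|k}C_m\times\{0\}+\sum_\beta n_\beta\beta,
\]
where $s$ does not vanish identically on any $\beta$. B\'ezout's inequality on a slice $s=\varepsilon$ gives $d_k:=\sum n_\beta\ord_\beta s\le\delta^n$.

The stabilizer of the line $\C v_m$ acts on it by the $e_m$-th roots of unity for some $e_m$, and $C_m$ consists of $m/e_m$ lines. Choose any integers $k_m>\delta^n$. The function on $C$ whose value at $\tau T^iv_m$ is $\tau^{e_mk_m}$ is well defined and invariant. A homogeneous polynomial of degree at least $\Sigma$ can be prescribed independently on the lines of $C$. So this function extends to a polynomial $\sigma\in\fm^{\delta^n+1}$, which we make invariant by averaging.

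The mapping $g(x)=g_0(x)+\sigma(x)x$ is equivariant and has linear part $L$. On each $\beta$ we have $\ord_\beta\sigma>\ord_\beta s$, so Lemma \ref{curve} gives
\[
\pi_k(g)=d_k+\sum_{m\in\fM',\,m|k}mk_m.
\]
Hence, for $m\in\fM'$, the integer $N_m(g)-k_m$ is independent of the numbers chosen. If all of them equal $\delta^n+1$, then
\[
N_m(g)\le\pi_m(g)\le\delta^n+\Sigma(\delta^n+1)\le\delta^{n+1}.
\]
Increasing the $k_m$, we obtain $N_m(g)=a_m$ for all $m\in\fM'$. If $1\notin\fM'$, then $N_1(g)=1$. The proof of Lemma \ref{reduce} turns $g$ into the required polynomial mapping.
\end{proof}

\section{\textbf{Computations when the orders are distinct primes}}\label{S4}

In this section $\Lambda$ is diagonal and its entries have distinct prime orders $p_1,\dots,p_n$. The equivariant germs with zero linear part are those with components
\[
g_i(x)=x_iF_i(x_1^{p_1},\dots,x_n^{p_n}),\qquad F_i\in\fm.
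\]
For $H\subset\{1,\dots,n\}$ put $p_H=\prod_{i\in H}p_i$ and $N_H=N_{p_H}(g)$. Let $z_H$ be the zero order of $(F_i)_{i\in H}$ on the coordinate subspace $\C^H$. The zero order is additive when a component is factored, and multiplicative under composition. Therefore $\pi_{p_H}(g)=\sum_{H'\subset H}p_{H'}z_{H'}$, which means that $N_H=z_H$ (compare \cite{Go}).

In particular, $N_H=1$ \emph{if and only if the principal minor of $(a_{ij})=DF(0)$ indexed by $H$ is nonzero}. Every matrix occurs as $DF(0)$ with all $z_H$ finite: take $F_i(u)=\sum_ja_{ij}u_j+u_i^2$.

\begin{proof}[\textbf{Proof of Theorem \ref{matroid}}]
Divide the indices into three classes $X=X_0\sqcup X_1$, $E$ and $Z$, where $E$ is the ground set of $\mathsf M$ and each of $X_0,X_1,Z$ has $r$ elements. The conditions are:

(1) $N_H>1$ if $H$ has one or two elements;

(2) $N_H=1$ if $H$ has three elements and meets all three classes;

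(3) $N_H>1$ if $H$ has four elements and meets all three classes;

(4) for each $r$-element set $B\subset E$, we have $N_{X_1\cup B\cup Z}=1$, and $N_{X_0\cup B\cup Z}=1$ exactly when $B$ is a basis of $\mathsf M$.

Call $(a_{ij})$ \emph{cyclic} if it vanishes outside the blocks $X\times E$, $E\times Z$ and $Z\times X$. A principal minor of a cyclic matrix vanishes unless $H$ meets the three classes in equally many elements. In that case it is, up to sign, the product of the three corresponding minors of the blocks.

If $\mathsf M$ is representable, it has an $r\times e$ representing matrix with no zero entry, because it has no loops. Use this as the part $X_0\times E$ of a cyclic matrix, and choose the other entries of the three blocks generically. Then (1)--(4) hold.

Conversely, assume (1)--(4). By (1), $a_{ii}=0$ and $a_{ij}a_{ji}=0$ for all $i,j$. By (2), for $(i,j,k)\in X\times E\times Z$ exactly one of $a_{ij}a_{jk}a_{ki}$ and $a_{ji}a_{kj}a_{ik}$ is nonzero. Triples with two common elements make the same choice, so all triples do. Transposition preserves principal minors, so we may assume that the first product is always nonzero. For distinct $i,i'\in X$, condition (3) now reads
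\[
a_{jk}(a_{ki}a_{ii'}a_{i'j}+a_{ki'}a_{i'i}a_{ij})=0.
\]
Since $a_{ii'}a_{i'i}=0$, both $a_{ii'}$ and $a_{i'i}$ vanish. The same argument applies to the other classes, so the matrix is cyclic.

The first part of (4) shows that all minors $B\times Z$ are nonzero. The second part, applied to one basis, shows that the minor $Z\times X_0$ is nonzero. Hence the minor $X_0\times B$ is nonzero exactly when $B$ is a basis, and $\mathsf M$ is representable.
\end{proof}

Inequalities between arbitrarily large indices do occur in Theorem \ref{main}.

\begin{proposition}
Let $n=4$ and assume $N_{123}=N_{124}=1$. Then
\[
\max(N_{134},N_{234})\ge k:=\min(N_1,N_2,N_{12},N_{13},N_{14},N_{23},N_{24}),
\]
where the subscripts denote subsets of $\{1,2,3,4\}$. Equality occurs for every $k\ge2$.
\end{proposition}

\begin{proof}
We may assume $k\ge2$. Then $a_{11}=a_{22}=a_{12}a_{21}=0$, and by symmetry we may assume $a_{12}=0$. For $l=3,4$ the minor indexed by $\{1,2,l\}$ is $a_{21}a_{1l}a_{l2}$, so $a_{1l}\ne0$. Since $N_1\ge k$, the curve $F_1=0$ in the $(u_1,u_l)$-plane has the form $u_l=O(u_1^k)$. The function $F_l$ has order $N_{1l}\ge k$ on this curve, hence order at least $k$ on the $u_1$-axis. So $F_1,F_3,F_4$ all vanish to order $k$ on that axis, and $N_{134}\ge k$. Equality holds for $F=(u_3+u_4+u_1^k,\ u_1+u_2^k,\ u_2+u_3,\ u_2+u_4)$.
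\end{proof}

\section{\textbf{Polynomial representatives and perturbations}}\label{S5}

We now work in the setting of Theorem \ref{general}, with $n\ge2$. All germs $\phi$ satisfy $\phi(0)\in S$. Let $I_i$ be the ideal of $Y_i$, and let $\phi^*I_i\subset\cO$ be the ideal generated by its pull-back. The $i$-th \emph{width} of a finite germ is
\[
\wid_i(\phi)=\min_{\ell\in\fm}\dim\cO/(\phi^*I_i+(\ell)).
\]
Write the coordinates of $\C^n$ as $x=(t,y)=(t,y_1,\dots,y_{n-1})$. By semicontinuity, a general $\ell$ attains the minimum for all $i$, so after a change of coordinates $t$ does. An ideal $\mathfrak a$ has codimension at most $b$ if and only if $\mathfrak a+\fm^{b+1}$ does, by Nakayama's lemma. Hence the condition $\wid_i(\phi)\le b$ depends only on $\phi$ modulo $\fm^{b+1}$. Put
\[
\cW_b=\{\nu(\phi);\ \phi\text{ is finite and }\wid_i(\phi)\le b\text{ for all }i\}.
\]
We shall show that each $\cW_b$ is semilinear and that $\mathcal V=\cW_b$ for some $b$.

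A \emph{curve ideal of degree} $c\ge1$ is an ideal $J=(P_1,\dots,P_{n-1})$, where $P_l\in\C\{t\}[y_l]$ is monic of degree $c$ and reduces to $y_l^c$ at $t=0$.

\begin{lemma}\label{narrow}
Let $\phi$ be finite, and let $a\ge1$ and $e\ge2$. There is a curve ideal $J\subset\fm^e$ of degree $era$ with the following property. If $\dim\cO/(\phi^*I_i+(t))\le a$ and $\psi\equiv\phi\pmod J$, then $\psi^*I_i=\phi^*I_i$ and $\nu_i(\psi)=\nu_i(\phi)$.
\end{lemma}

\begin{proof}
Let $A$ be the direct sum of the rings $\cO/\phi^*I_i$ over the indices in question. As a $\C\{t\}$-module it is generated by lifts of a basis of $A/tA$, and $\dim A/tA\le ra$. Multiplication by $y_l$ is nilpotent on $A/tA$. So the Cayley--Hamilton theorem gives a monic polynomial in $y_l$ over $\C\{t\}$ that annihilates $A$ and reduces to a power of $y_l$ at $t=0$. Multiply it by a power of $y_l$ to make its degree $ra$, and let $P_l$ be the $e$-th power of the result. Then $J\subset\fm^e$ and $J\subset\fm\,\phi^*I_i$.

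Put $\Psi=\phi+s(\psi-\phi)$. By Nakayama's lemma, $\Psi^*I_i$ and $\phi^*I_i$ generate the same ideal at every point $(0,s)$. Thus $\psi^*I_i=\phi^*I_i$, and near the axis $x=0$ the cycle $\Psi^*Y_i$ is a multiple of this axis. Its multiplicity equals both $\nu_i(\phi)$ and $\nu_i(\psi)$.
\end{proof}

For a finite germ $\phi$ and a curve ideal $J$, put
\begin{equation}\label{kappa}
\kappa_i=\min\{\nu_i(\psi);\ \psi\equiv\phi\ (\mathrm{mod}\ J)\},\qquad\kappa=(\kappa_1,\dots,\kappa_r).
\end{equation}

\begin{lemma}\label{minimum}
If $\psi\equiv\phi\pmod J$, then $\nu(\psi+\sum P_lw_l)=\kappa$ for all $w\in(\C^q)^{n-1}$ outside a proper analytic subset.
\end{lemma}

\begin{proof}
Consider $\Psi(x,w)=\psi(x)+\sum P_l(x)w_l$ for $x$ near the origin. It is a submersion where some $P_l(x)\ne0$, and it equals $\phi(x)$ elsewhere. As $\phi$ is finite, $\Psi^{-1}(Y_i)$ has codimension $n$ or is empty. Write $\Psi^*Y_i=k\{x=0\}+X$, where $X$ does not contain $\{x=0\}$. Restricting to the graph of a germ $w(x)$ gives $\nu_i(\psi+\sum P_lw_l(x))\ge k$, with equality if $(0,w(0))\notin X$. Thus $k=\kappa_i$, and the lemma follows.
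\end{proof}

Let $Y_i^\infty$ be the common zero set of the top degree forms of the elements of $I_i$. It is a cone of codimension $n$. Let $\mathcal P_\delta$ be the space of polynomial mappings $\C^{n-1}\to\C^q$ of degree at most $\delta$. Call a germ $\psi$ \emph{special of degree} $\delta$ if $\psi(t,y)=p_t(y)$ for a holomorphic arc $p_t$ in $\mathcal P_\delta$ such that, for all $i$ and all $y\ne0$,
\[
p_0(y)\notin Y_i\qquad\text{and}\qquad p_0^{(\delta)}(y)\notin Y_i^\infty.
\]
Here $p^{(\delta)}$ is the homogeneous part of $p$ of degree $\delta$.

\begin{lemma}\label{special}
If $\phi$ is finite and $J$ is a curve ideal of degree $c$, then there is a special germ $\psi\equiv\phi\pmod J$ of degree $nc$ with $\nu(\psi)=\kappa$.
\end{lemma}

\begin{proof}
By Weierstrass division, $\phi$ is congruent to a germ $\phi_1$ of degree less than $c$ in each $y_l$. Put $\psi=\phi_1+\sum P_l^nv_l+\sum P_lw_l$. Then $p_0^{(nc)}(y)=\sum y_l^{nc}v_l$, and for fixed $y\ne0$ this takes every value in $\C^q$ as $v$ varies. Since $y$ ranges over a space of dimension $n-1$ and $Y_i^\infty$ has codimension $n$, the second condition holds for general $v$. In the same way the first holds for general $w$. Now apply Lemma \ref{minimum}.
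\end{proof}

\begin{lemma}\label{definable}
Fix $\delta$ and $b$. The condition that $\psi=p_t(y)$ is finite and special of degree $\delta$ can be expressed by a first order formula of the valued field $\C((t))$ in the coefficients of $p_t$. For such germs, so can the vector $\nu(\psi)$ and the conditions $\wid_i(\psi)\le b$. Consequently $\cW_b$ is definable. The formulas can be computed if $S$ and the $Y_i$ are given over $\mathbb Q$.
\end{lemma}

\begin{proof}
Being special, and having $\psi(0)\in S$, are first order conditions on the residue $p_0$. Let $\mathcal P^\circ\subset\mathcal P_\delta$ be the Zariski open set on which $p^{(\delta)}(y)\notin Y_i^\infty$ for all $y\ne0$. The evaluation $(p,y)\mapsto p(y)$ is a submersion, so $\{(p,y);\ p(y)\in Y_i\}$ has pure dimension $\dim\mathcal P_\delta-1$. This variety is proper over $\mathcal P^\circ$. Indeed, if $p$ converges and $y\to\infty$ on it, then dividing $p(y)$ by $|y|^\delta$ gives in the limit a unit vector that $p^{(\delta)}$ sends into $Y_i^\infty$. Its push-forward to $\mathcal P^\circ$ is therefore the divisor of a polynomial $\Delta_i$, which elimination theory computes. For a special germ, the only point that can lie over $p_0$ is $(p_0,0)$. So the projection formula gives
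\[
\nu_i(\psi)=\ord_t\Delta_i(p_t).
\]

In the condition $\wid_i(\psi)\le b$ we may work modulo $\fm^{b+1}$ and take $\ell$ polynomial in $y$ of degree at most $b$. The quotient $\cO/(\psi^*I_i+(\ell)+\fm^{b+1})$ is then the cokernel of a matrix of fixed size over $\C[[t]]$. Its entries are polynomials in a uniformizer and in the coefficients of $\psi$ and $\ell$. The dimension of the cokernel is the least order of a maximal minor, so the condition is of first order.

All these conditions and values are unchanged when $p_t$ is truncated at a high order in $t$. Thus formal coefficients give the same vectors as convergent ones. Finally, by Lemmas \ref{narrow} and \ref{special}, every element of $\cW_b$ is realized by a special germ of degree $2nrb$ whose widths are at most $b$.
\end{proof}

Germs of large width are handled by the following condition on a pair of positive integers $a<b$.

\begin{condition}\label{gap}
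Let $\phi$ be any finite germ with no width in the interval $(a,b]$. Then $\cW_b$ contains every integer vector $\lambda$ such that $\lambda_i=\nu_i(\phi)$ when $\wid_i(\phi)\le a$, and $\lambda_i\ge\nu_i(\phi)$ when $\wid_i(\phi)>b$.
\end{condition}

\begin{proposition}\label{key}
For every $a\ge1$ there is $b>a$ such that Condition \ref{gap} holds.
\end{proposition}

\begin{proof}
Suppose that for each $j>a$ the condition fails for $b=j$, with a germ $\phi_j$ and a vector $\lambda^{(j)}$. We pass to a limit by the ultrapower method used in \cite{BDLD}. Fix a nonprincipal ultrafilter on the indices $j$. From now on $j$ is suppressed, statements are meant to hold for a set of $j$ in the ultrafilter, and \emph{constant} means independent of $j$.

Let $\K$ be the ultrapower of $\C$, an algebraically closed field containing $\C$. A sequence $F$ of complex power series has a coefficientwise limit $\bar F$ over $\K$. Every formal series over $\K$ is the limit of a sequence of polynomials. Limits commute with ring operations, differentiation and substitution. For a constant $k$, the order of $\bar F$ is at least $k$ exactly when that of $F$ is. The same holds for the codimension of an ideal with a constant number of generators, since this is a rank condition on finitely many coefficients.

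\medskip\noindent
\emph{Step 1. The ideal $J$.} We may take $D=\{i;\ \wid_i(\phi)>j\}$ to be constant. It is nonempty, since otherwise $\lambda=\nu(\phi)\in\cW_j$. A quotient of $\K[[x]]$ has Krull dimension at most one exactly when it becomes finite dimensional on dividing by some element of the maximal ideal. So $\K[[x]]/\bar\phi^*I_i$ has Krull dimension at least two exactly when $i\in D$. For these $i$, choose a prime $\mathfrak p_i\supset\bar\phi^*I_i$ of dimension two.

After a general constant linear change of coordinates, $t\notin\mathfrak p_i$ for $i\in D$, and $\bar\phi^*I_i+(t)$ has finite codimension for $i\notin D$. Lemma \ref{narrow} gives curve ideals $J$ of a constant degree $c$ such that, in the notation (\ref{kappa}),
\begin{equation}\label{fixed}
\nu_i(\psi)=\kappa_i=\lambda_i\qquad\text{for }i\notin D\text{ and all }\psi\equiv\phi\ (\mathrm{mod}\ J).
\end{equation}
The ideal $\bar J=(\bar P_1,\dots,\bar P_{n-1})$ has dimension one.

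\medskip\noindent
\emph{Step 2. New arcs.} Let $\widetilde Y_i\to Y_i$ be a resolution of singularities. We claim that there are distinct one-dimensional primes $\fq_i\supset\mathfrak p_i$, $i\in D$, containing neither $t$ nor $\bar J$, whose normalizations $\bar\gamma_i\in(\tau\K[[\tau]])^n$ are such that $\bar\phi\circ\bar\gamma_i$ lifts to an arc in $\widetilde Y_i$.

We choose them one at a time. Put $R=\K[[x]]/\mathfrak p_i$. The point of $Y_i$ defined by $\bar\phi$ over the fraction field of $R$ lifts to $\widetilde Y_i$ over a finite extension. Choose a primitive element of this extension with monic minimal polynomial $F\in R[\theta]$, of degree $d$. The lift is defined over $R[1/B][\theta]/(F)$ for some nonzero $B\in R$. We may take $B$ divisible by $t$, by a nonzero element of $\bar JR$, and by a nonzero element of $\fq_{i'}R$ for each $\fq_{i'}$ already chosen.

Choose $A$ so that $A,B$ is a system of parameters of $R$. The element $B^dF(A/B)$ of $R$ is congruent to $A^d$ modulo $B$, so it also forms a system of parameters with $B$. A minimal prime over it has dimension one and does not contain $B$. Let $\fq_i$ be the preimage of this prime. In its residue field $\K((\tau))$, the element $A/B$ is a root of $F$. This gives a lift over $\K((\tau))$, which extends over $\K[[\tau]]$ by properness. The claim is proved.

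Choose the parameters so that $t\circ\bar\gamma_i=\tau^{e_i}$, and write $\bar\gamma_i$ as the limit of polynomial arcs $\gamma_i$ with $t\circ\gamma_i=\tau^{e_i}$. Put $e=\sum e_i$. Restriction to these arcs maps $\cO$ to $\mathcal B=\bigoplus_{i\in D}\C\{\tau\}$, a free $\C\{t\}$-module of rank $e$. In the limit, the image of $\bar J$ spans $\bigoplus_{i\in D}\K((\tau))$ over $\K((t))$, because the $\fq_i$ are distinct and do not contain $\bar J$. Hence some $e$ of the elements $P_ly^\alpha$ have a determinant of constant finite order $c_0$, with respect to the monomial basis of $\mathcal B$. By Cramer's rule,
\begin{equation}\label{interp}
\text{the image of }t^kJ\text{ in }\mathcal B\text{ contains }t^{c_0+k}\mathcal B,\qquad k\ge0.
\end{equation}
In particular, the $\gamma_i$ are normalizations of distinct branches.

Since $\widetilde Y_i$ is smooth, an arc in it is given by its center and by \'etale coordinates, whose nonconstant terms are arbitrary. Therefore an arc over $\K$ is a limit of convergent complex arcs. It can also be changed in arbitrarily high order so as not to lie in a given proper subvariety.

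\medskip\noindent
\emph{Step 3. For every constant $k\ge1$,}
\begin{equation}\label{slack}
\nu_i(\phi)\ge\kappa_i+k\qquad\text{for }i\in D.
\end{equation}
By Step 2, there are convergent arcs in $Y_i$ with limit $\bar\phi\circ\bar\gamma_i$. They agree with $\phi\circ\gamma_i$ to any constant order. By (\ref{interp}), there is $h\equiv0\pmod J$ such that $\phi+t^kh$ maps each $\gamma_i$ into $Y_i$. As $\phi$ is finite, Lemma \ref{curve} applies to $\phi+sh$. The cycle $(\phi+sh)^*Y_i$ contains the axis with multiplicity at least $\kappa_i$. It also contains the branch $x=\gamma_i$, $s=t^k$. Taking $\sigma=0$ gives (\ref{slack}).

\medskip\noindent
\emph{Step 4. A family of bounded degree.} Now choose convergent arcs $\eta_i$ in $Y_i$, $i\in D$, such that $\eta_i\equiv\phi\circ\gamma_i\pmod{\tau^{ec_0}}$ and such that $\bar\eta_i$ lies neither in the singular locus of $Y_i$ nor in another $Y_{i'}$. By (\ref{interp}), there is $\phi_1\equiv\phi\pmod J$ with $\phi_1\circ\gamma_i=\eta_i$.

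The arcs $\gamma_i$ and their conjugates are $e$ Puiseux series $y(t)$ with distinct limits. Choose independent constant linear forms $z_1,\dots,z_{n-1}$ in $y$, each of which separates these limits. Put $Q_l=\prod(z_l-z_l(y(t)))$, the product being over the $e$ series. Then $Q_l\in\C\{t\}[z_l]$ vanishes on the $\gamma_i$ and reduces to $z_l^e$ at $t=0$, and $\partial\bar Q_l/\partial z_l$ is nonzero on each $\bar\gamma_i$.

The ideal generated by $t$ and the products $P_lQ_{l'}$ is constant and has finite codimension. By the preparation theorem, we may change $\phi_1$ modulo these products so that it becomes a polynomial in $y$ of bounded degree. Put
\[
\psi=\phi_1+\sum_{l,l'}P_lQ_{l'}v_{ll'},\qquad h=\sum_lP_lw_l,\qquad\Psi=\psi+sh,
\]
with constant vectors $v_{ll'},w_l\in\C^q$. Then $\psi\circ\gamma_i=\eta_i$. If $v$ and then $w$ are chosen outside sets of measure zero, the following hold.

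(a) $\bar\psi(0,y)\notin\bigcup Y_i$ for all nonzero $y\in\K^{n-1}$.

(b) Only finitely many $(y,s)$ with $y\ne0$ satisfy $\Psi(0,y,s)\in\bigcup Y_i$.

(c) $\nu(\psi+\varepsilon h)=\kappa$ for all small $\varepsilon\ne0$.

(d) For $i\in D$, there are $n$ elements of $I_i$ whose compositions with $\bar\Psi$ have a nonzero Jacobian determinant with respect to $(y,s)$ on the arc $(\bar\gamma_i,0)$.

Indeed, (a) and (b) are dimension counts as in Lemma \ref{special}, and (c) follows from Lemma \ref{minimum}. For (d), note that $\bar\eta_i$ is a smooth point of $Y_i$ over $\K((\tau))$, and that on $(\bar\gamma_i,0)$ we have
\[
\frac{\partial\bar\Psi}{\partial z_{l'}}=\frac{\partial\bar\phi_1}{\partial z_{l'}}+\frac{\partial\bar Q_{l'}}{\partial z_{l'}}\sum_l\bar P_lv_{ll'},\qquad\frac{\partial\bar\Psi}{\partial s}=\sum_l\bar P_lw_l.
\]
Some $\bar P_l$ is nonzero on $\bar\gamma_i$, so these $n$ vectors are arbitrary when $v,w$ range over $\K((\tau))$. Thus the determinant is a nonzero polynomial in $(v,w)$. A nonzero polynomial over an extension field of $\C$ vanishes only on a null set of complex points, and there are only countably many $j$. So all four conditions can be met.

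By (a), there is a constant $K_0$ such that
\begin{equation}\label{bounded}
\dim\cO/(\psi^*I_i+(t))\le K_0\qquad\text{for all }i.
\end{equation}

\medskip\noindent
\emph{Step 5. The branches of $\Psi^*Y_i$, for $i\in D$.} By (b), near the origin $\Psi^{-1}(Y_i)$ meets $\{t=0\}$ only in the axis $x=0$. A component of dimension at least two would contain the axis, contrary to (c). By (c), (d) and Lemma \ref{curve}, the germ of the cycle is therefore
\begin{equation}\label{cycle}
\Psi^*Y_i=\kappa_i\{x=0\}+(\gamma_i,0)+\sum_\beta n_\beta\beta,
\end{equation}
where the branches $\beta$ differ from $(\gamma_i,0)$ and $t$ does not vanish identically on them. B\'ezout's inequality on a slice $t=\varepsilon$ bounds $\sum n_\beta\ord_\beta t$ by a constant. So we may take the number of branches and the numbers $n_\beta$ and $\ord_\beta t$ to be constant. Normalize each $\beta$ so that $t$ is a power of $\tau$, and let $\bar\beta$ be its limit.

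We claim that no $\bar\beta$ lies on a curve $(\bar\gamma_{i'},0)$. Otherwise $\bar\eta_{i'}$ would lie in $Y_i$, so $i'=i$. Then $\beta$ and a conjugate of $(\gamma_i,0)$ give distinct Puiseux series $\xi(t)$ and $\xi'(t)$, with values in the $(y,s)$-space, which have the same limit. Both solve the $n$ equations in (d). If $\mathsf A$ is the Jacobian matrix at $\xi'$, Taylor's formula gives
\[
\ord_t\mathsf A(\xi-\xi')\ge2\ord_t(\xi-\xi').
\]
By Cramer's rule, $\ord_t(\xi-\xi')\le\ord_t\det\mathsf A$, which is constant by (d). This contradicts the equality of the limits.

\medskip\noindent
\emph{Step 6. Restoring the intersection numbers.} Consider the $\K$-vector space $\Omega=t\bigcap_{i\in D}\fq_i$. By Step 5, for each $\bar\beta$ the elements $\bar\omega\in\Omega$ with $(s-\bar\omega)\circ\bar\beta=0$ form a proper affine subspace, possibly empty. Choose $\bar\omega$ outside these finitely many subspaces, and write it as the limit of functions $\omega\in t\cO$. The orders $\ord_\beta(s-\omega)$ are then finite constants. Let $k_1\ge1$ be a constant exceeding all of them.

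Since $\bar\omega\circ\bar\gamma_i=0$, the image of $\omega$ in $\mathcal B$ is divisible by $t^{c_0+k_1}$. Let $m_i\ge e(c_0+k_1)$, $i\in D$, be any integers, which may depend on $j$. By (\ref{interp}), there is $\sigma\equiv\omega\pmod{t^{k_1}}$ with $\sigma\circ\gamma_i=\tau^{m_i}$. Then $\ord_\beta(s-\sigma)=\ord_\beta(s-\omega)$, so (\ref{cycle}) and Lemma \ref{curve} give
\[
\nu_i(\psi+\sigma h)=\kappa_i+m_i+c_i\qquad\text{for }i\in D,
\]
with constants $c_i$ that do not depend on the $m_i$.

By (\ref{slack}), the choice $m_i=\lambda_i-\kappa_i-c_i$ is allowed. Together with (\ref{fixed}), it gives $\nu(\psi+\sigma h)=\lambda$. Since $t$ divides $\sigma$, all widths of $\psi+\sigma h$ are at most $K_0$ by (\ref{bounded}). Thus $\lambda^{(j)}\in\cW_{K_0}\subset\cW_j$ for some $j\ge K_0$, which is a contradiction.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{general} and \ref{main}}}\label{S6}

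\begin{proof}[\textbf{Proof of Theorem \ref{general}}]
If $n=1$, then $\nu_i(\phi)$ is the order of an equation of $Y_i$ along $\phi$, so $\mathcal V$ is defined by an explicit first order formula.

Let $n\ge2$. By Proposition \ref{key}, there are integers $1=a_0<a_1<\dots<a_{r+1}$ such that each pair $(a_k,a_{k+1})$ satisfies Condition \ref{gap}. For any finite germ $\phi$, one of the $r+1$ intervals $(a_k,a_{k+1}]$ contains none of its $r$ widths, and then $\nu(\phi)\in\cW_{a_{k+1}}$. Therefore
\[
\mathcal V=\cW_{a_{r+1}},
\]
which is definable by Lemma \ref{definable}. In both cases $\mathcal V$ is semilinear by Lemma \ref{AKE}.

To compute the $a_k$, we show that Condition \ref{gap} is decidable. Let $\phi$ be finite, with no width in $(a,b]$, and choose coordinates in which $t$ attains its widths. Apply Lemma \ref{narrow} with $e=b+1$, and then Lemma \ref{special}. We obtain a special germ $\psi\equiv\phi\pmod{\fm^{b+1}}$ of degree $n(b+1)ra$. If $\wid_i(\phi)\le a$, then $\psi$ has the same $i$-th width and intersection number as $\phi$. Otherwise $\wid_i(\psi)>b$ and $\nu_i(\psi)\le\nu_i(\phi)$. So the assertion of Condition \ref{gap} for $\psi$ implies the assertion for $\phi$.

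It thus suffices to test the condition on special germs of degree $n(b+1)ra$. By Lemma \ref{definable} this is a first order sentence, which is decidable by Lemma \ref{AKE}. Given $a$, we test $b=a+1,a+2,\dots$ in turn, and Proposition \ref{key} guarantees that the search stops.

We have now computed a formula defining $\mathcal V$. Finally, enumerate the finite unions of sets (\ref{semi}), and use Lemma \ref{AKE} to test each for equality with $\mathcal V$.
\end{proof}

To deduce Theorem \ref{main}, we express $N_m$ as an intersection number. We use the universal zero set of equivariant mappings, as in the equivariant transversality theory of Bierstone \cite{Bi} and Field \cite{Fi}.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We apply Lemma \ref{reduce}, in coordinates in which $T$ is diagonal and $L$ is in Jordan form. Put $u(x)=(x_1^M,\dots,x_n^M)$. Let $b_1,\dots,b_\rho$ be the equivariant mappings that have a single nonzero component, equal to a monomial with all exponents less than $M$. Every equivariant germ is uniquely of the form
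\[
g_c(x)=\sum_{l=1}^\rho c_l(u(x))b_l(x),\qquad c\in\cO^\rho.
\]
Since $M\ge2$, the conditions $g_c(0)=0$ and $Dg_c(0)=L$ say that $c(0)$ lies in an affine subspace $S_0\subset\C^\rho$.

The period of $x$ under $T$ depends only on which coordinates vanish, so it is constant on each fibre of $u$. By interpolation and averaging, the $b_l$ span the equivariant mappings from such a fibre to $V$. In particular, if $x$ has period $m$, the vectors $b_l(x)$ span $V_m$.

For $m\in\fM$, let $Z_m$ be the closure of
\[
\Big\{(x,z)\in V\times\C^\rho;\ x\text{ has period }m\text{ and }\sum z_lb_l(x)=0\Big\}.
\]
This set is a vector bundle over a dense open subset of $V_m$, so $Z_m$ is irreducible of dimension $\rho$. Let $Y_m\subset\C^{n+\rho}$ be its image under the finite mapping $(x,z)\mapsto(u(x),z)$. The $Y_m$ are distinct irreducible varieties of codimension $n$. The mapping $Z_m\to Y_m$ has degree $m$, because a general combination of the $b_l$ vanishing at $x$ has no zero in the fibre of $u$ through $x$ outside the orbit of $x$.

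The zero cycle of the mapping $V_k\times\C^\rho\to V_k$ given by $\sum z_lb_l(x)$ is $\sum_{m\in\fM,\,m|k}Z_m$. To see that the multiplicities are one, take $x$ of period $m$, and choose $z$ so that $\sum z_lb_l$ is the coordinate projection with kernel $V_m$. At $(x,z)$ the derivatives in $z$ span $V_m$, and those in $x$ span a complement of $V_m$ in $V_k$.

Put $\phi_c(u)=(u,c(u))$. The set $\phi_c^{-1}(\bigcup Y_m)$ is the image under $u$ of the zero set of $g_c$. So $\phi_c$ is finite exactly when $g_c$ has an isolated zero. In that case, $\pi_k(g_c)$ is the intersection number of the above cycle with the graph $z=c(u(x))$. This is the sum, over $m\in\fM$ dividing $k$, of the local degrees at $(0,c(0))$ of the mappings
\[
Z_m\to\C^\rho,\qquad(x,z)\mapsto z-c(u(x)).
\]
Each of them factors through $Z_m\to Y_m$, and no other point of $Z_m$ lies over $(0,c(0))$. So its local degree is $m\,\nu_{Y_m}(\phi_c)$. Hence
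\[
N_m(g_c)=\nu_{Y_m}(\phi_c),\qquad m\in\fM.
\]

Add $Y_0=\{0\}\times\C^\rho$ to the list of varieties if it is not already there, and take $S=\{0\}\times S_0$. A germ $\phi$ with $\phi(0)\in S$ has $\nu_{Y_0}(\phi)=1$ exactly when its first $n$ components are local coordinates, that is, when it is a reparametrization of some $\phi_c$. Therefore $\cR(\Lambda)$ is the section $\nu_{Y_0}=1$ of the set $\mathcal V$ in Theorem \ref{general}. Such a section of a semilinear set is semilinear. All the varieties involved are defined over $\mathbb Q$ and can be computed from the Jordan blocks of $\Lambda|_V$. So Theorem \ref{general} and Lemma \ref{AKE} also provide the algorithm.
\end{proof}

\end{document}
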